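\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathcal{S}_+}
\newcommand{\B}{\mathcal{B}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf The Cauchy problem for the generalized Kupershmidt deformation of the KdV hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Yao and Zeng conjectured that the generalized Kupershmidt deformation preserves integrability, and supported this for the KdV equation by a Lax pair. We solve the Cauchy problem for this deformation, for every flow of the KdV hierarchy and any number of sources. When the Rosochatius constants are positive, a solution with bounded spatial derivatives is determined by its initial potential alone, with no boundary condition on the sources. For Schwartz or smooth periodic data, a solution exists if and only if all the source parameters lie in the interior of the spectrum. It is then global and is linearized by the spectral transform. The construction also reaches the bottom of the continuous spectrum and gives global solutions of the KdV6 equation for arbitrary real Schwartz data. These solutions conserve the $L^2$ norm and all higher KdV integrals, but in general leave the Schwartz class at once. Finally, for generic data in $H^\infty(\R)$ the Rosochatius system has no solution at all.

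\section{Introduction}

An integrable equation can often be perturbed without losing its Lax pair, provided that the perturbation obeys a suitable differential constraint. A well-known example is the KdV6 equation \cite{kdv6}
\begin{equation}\label{kdv6}
u_t=u_{xxx}+6uu_x-\om_x,\qquad \om_{xxx}+4u\om_x+2u_x\om=0 .
\end{equation}
Kupershmidt \cite{kup} expressed it through the Hamiltonian operators $B_1=\partial$ and $B_2=\partial^3+2(u\partial+\partial u)$, and thereby extended it to any bi-Hamiltonian system. Kersten, Krasil'shchik, Verbovetsky and Vitolo \cite{kkvv} proved that the deformed system is again bi-Hamiltonian.

Yao and Zeng \cite{yz} allowed $N$ sources, each annihilated by a different member of the pencil spanned by $B_1$ and $B_2$. They conjectured that this generalized Kupershmidt deformation (GKD) preserves integrability. For the KdV equation they obtained the Rosochatius deformation with self-consistent sources \cite{yz1,yz2},
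\begin{equation}\label{yzeq}
u_t=\tfrac14(u_{xxx}+6uu_x)-\sum_{j=1}^N(\varphi_j^2)_x,\qquad
\varphi_{jxx}+(u-\la_j)\varphi_j=\frac{\mu_j}{\varphi_j^3}.
\end{equation}
The evidence for integrability in \cite{yz}, and in the further examples of \cite{more1,more2}, is algebraic. It does not show that the initial value problem can be solved. The constraints are ordinary differential equations in $x$, so their solutions contain arbitrary functions of $t$. Gerdjikov, Grahovski and Ivanov \cite{ggi} argued from this freedom that such deformations are in general not completely integrable.

Inverse spectral methods for KdV with sources were developed by Mel'nikov \cite{mel} and by Leon and Latifi \cite{ll}. Kundu \cite{kundu} used them to find solitons of (\ref{kdv6}), and periodic problems were treated in \cite{gt,ky}. In these works the form of the source is prescribed. A source at a single point of the continuous spectrum is more delicate, because the dispersion law then has a real pole. The closest rigorous results known to us concern other equations. Li and Miller \cite{lm} showed that causal solutions of the sharp-line Maxwell--Bloch system are unique and can instantly cease to be absolutely integrable. Karpenko \cite{kar} studied a quarter-plane problem for the light-cone sine-Gordon equation whose solution is determined by the initial data alone.

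Here we solve the Cauchy problem for the GKD of the whole KdV hierarchy. For $\mu_j>0$ the arbitrary functions turn out not to be free: the existence of a solution forces each source to be a boundary value of the Weyl function. This gives uniqueness on any smooth bounded background, and an exact solvability criterion for Schwartz and periodic data. It also shows that the conjecture, read as a statement about the Cauchy problem, is false in Sobolev spaces.

Several tools come from earlier work. The fractional linear evolution of Weyl functions is used in \cite{sak,ly}. Our Liouville argument is modelled on Bennewitz's proof of the Borg--Marchenko theorem \cite{ben}. Marchenko operators with oscillating symbols are studied in \cite{gr}, and the semicontinuity argument for trace formulas is due to Deift and Killip \cite{dk}.

Section 2 sets up the deformation and states the results. Section 3 determines the sources and proves uniqueness. Section 4 treats Schwartz data, including the KdV6 equation. Section 5 establishes the solvability criterion and the generic nonexistence of solutions.

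\section{The generalized Kupershmidt deformation of the KdV hierarchy}

Put $q=-u$ and $L=-\partial^2+q$, and define
\[
\B_\la w=-\tfrac12w_{xxx}+2(q-\la)w_x+q_xw,\qquad
J_\la(w)=\tfrac12ww_{xx}-\tfrac14w_x^2+(\la-q)w^2 .
\]
Then $\B_\la=-\frac12(B_2+4\la B_1)$ and $\partial_xJ_\la(w)=-w\B_\la w$. The kernel of $\B_\la$ is spanned by products of solutions of $L\psi=\la\psi$.

Let $b=\sum_{r\ge0}b_r\la^{-r}$ be the unique formal series with $b_0=1$ and $J_\la(b)=\la$. Its coefficients are the Lenard polynomials:
\[
b_1=\tfrac12q,\qquad b_2=\tfrac18(3q^2-q_{xx}),\qquad \B_0b_r=2\partial_xb_{r+1}.
\]
Fix $n\ge0$, $c\in\R$, $N\ge1$ and distinct real numbers $\al_1,\dots,\al_N$. The GKD of the $n$th flow is
\begin{equation}\label{G}
q_t=\partial_x\Big(2c\,b_{n+1}+\sum_{j=1}^N\om_j\Big),\qquad \B_{\al_j}\om_j=0 .
\end{equation}
Since $J_\al(\varphi^2)=\varphi^3(\varphi_{xx}+(\al-q)\varphi)$, it contains the Rosochatius system
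\begin{equation}\label{R}
q_t=\partial_x\Big(2c\,b_{n+1}+\sum_{j=1}^N\varphi_j^2\Big),\qquad
\varphi_{jxx}+(\al_j-q)\varphi_j=\frac{\mu_j}{\varphi_j^3},
\end{equation}
in which $\om_j=\varphi_j^2$ and $\varphi_j$ has no zeros. Equation (\ref{yzeq}) is (\ref{R}) with $n=1$, $c=-1$, $\al_j=-\la_j$. The KdV6 equation is (\ref{G}) with $n=N=1$, $c=-4$, $\al_1=0$.

Set
\[
A=c\sum_{r=0}^nb_r\la^{n-r}-\frac12\sum_{j=1}^N\frac{\om_j}{\la-\al_j},\qquad
V=\begin{pmatrix}-\frac12A_x&A\\ (q-\la)A-\frac12A_{xx}&\frac12A_x\end{pmatrix}.
\]
System (\ref{G}) gives $q_t=\B_\la A$, which is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
L\psi=\la\psi,\qquad (\psi,\psi_x)^T_t=V(\psi,\psi_x)^T .
\end{equation}

By a \emph{solution on $[0,T]$}, $T>0$, we mean a real $C^\infty$ solution on $\R\times[0,T]$ for which $q$ and each of its $x$-derivatives are bounded. Nothing is assumed about the sources as $|x|\to\infty$.

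For nonreal $\la$, let $\psi_\pm$ solve $L\psi=\la\psi$ and be square integrable near $\pm\infty$. The Weyl functions $m_\pm(x,t,\la)=\psi_{\pm x}/\psi_\pm$ satisfy $\pm\im m_\pm>0$ for $\im\la>0$.

\begin{theorem}\label{t1}
Let all $\mu_j>0$. Every solution of (\ref{R}) on $[0,T]$ satisfies
\begin{equation}\label{rad}
\lim_{\eps\downarrow0}m_+(x,t,\al_j+i\eps)=\frac{\varphi_{jx}}{\varphi_j}+\frac{i\sqrt{\mu_j}}{\varphi_j^2},
\qquad x\in\R,\quad 0\le t<T .
\end{equation}
Two solutions with the same $q(\cdot,0)$ have the same $q$ and the same $\varphi_j^2$.
\end{theorem}

We write $I_0=\int q^2dx$ and $I_r=\int((\partial^rq)^2+\cdots)dx$, $r\ge1$, for the polynomial KdV integrals, taken over the line or over a period.

\begin{theorem}\label{t2}
Let all $\mu_j>0$, and let $q_0$ be real and either Schwartz or smooth and periodic. Then (\ref{R}) has a solution with $q(\cdot,0)=q_0$ on some interval if and only if every $\al_j$ is an interior point of the spectrum of $-\partial^2+q_0$ in $L^2(\R)$. In that case the solution exists for all $t\ge0$ and conserves every $I_r$.

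For Schwartz data it is given by Theorem \ref{t3} with $a_j=\sqrt{\mu_j/\al_j}$. For periodic data it is periodic in $x$, is a rotation in Birkhoff coordinates, and is almost periodic in $t$.
\end{theorem}

Let $\Sp$ be the Fr\'echet space of real smooth functions on $\R$ with finite seminorms $\sup_{y\ge a}(1+|y|)^l|F^{(r)}(y)|$ for all $a,l,r$. For $q\in\Sp$, let $f(x,k)\sim e^{ikx}$ be the Jost solution at $+\infty$, where $\la=k^2$ and $\im k\ge0$. The right scattering data of a Schwartz potential $q_0$ consist of the reflection coefficient $R_0$, the eigenvalues $-\kappa_l^2$ and the norming constants $d_l>0$.

\begin{theorem}\label{t3}
Let $\al_j=k_j^2$ with $k_j\ge0$, and let $q_0$ be real and Schwartz. Let $a_j$ be smooth real functions on $[0,\infty)$ such that $s_j(t)=\int_0^ta_j\,dt'\ge0$. For every $T$, system (\ref{G}) has exactly one solution on $[0,T]$ with
\[
q(\cdot,0)=q_0,\qquad q\in C^1([0,T];\Sp),\qquad \lim_{x\to+\infty}\om_j(x,t)=a_j(t).
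\]
It has the following properties.
\begin{enumerate}
\item[(i)] The sources are $\om_j=a_j(t)|f(x,t,k_j)|^2$, and $q$ is obtained from the Marchenko equation with data $R_0(p)e^{i\Theta(p,t)}$, $\kappa_l$, $d_le^{i\Theta(i\kappa_l,t)}$, where
\begin{equation}\label{theta}
\Theta(p,t)=2ct\,p^{2n+1}-\sum_{j=1}^N\frac{s_j(t)\,p}{p^2-\al_j}.
\end{equation}
\item[(ii)] For every $r$, $q\in C([0,\infty);H^r(\R))$ and $I_r(q(t))=I_r(q_0)$.
\item[(iii)] If $R_0(k_j)\ne0$ and $s_j(t)>0$ for some $j$, then $(1+|x|)q(\cdot,t)\notin L^1(\R)$.
\end{enumerate}
\end{theorem}

Generic Schwartz potentials have $R_0(0)=-1$, so (iii) is the typical behaviour for KdV6. The reflection $x\to-x$ gives the corresponding theorem for $s_j\le0$, with the boundary values prescribed at $-\infty$.

\begin{theorem}\label{t4}
Let all $\mu_j>0$. The initial data for which (\ref{R}) has a solution on some interval form a meagre subset of the real Fr\'echet space $H^\infty(\R)=\bigcap_rH^r(\R)$.
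\end{theorem}

By contrast, the undeformed KdV equation is globally well posed in $H^\infty(\R)$ \cite{bs}.

\section{The sources and the uniqueness of solutions}

\subsection{The evolution of the Weyl functions}

Consider a solution of (\ref{G}) and fix a point $x_0$. Let $Y(t,\la)$ solve $Y_t=V|_{x=x_0}Y$ with $Y(0,\la)=I$. This matrix has determinant one and is holomorphic in $\la\in\C\setminus\{\al_1,\dots,\al_N\}$. Put
\[
y_\pm(t,\la)=Y(t,\la)\,(1,m_\pm(x_0,0,\la))^T .
\]

\begin{lemma}\label{l1}
At $x=x_0$, for nonreal $\la$ and for large negative $\la$,
\begin{equation}\label{evol}
y_\pm=\gamma_\pm\,(1,m_\pm)^T,\qquad \gamma_\pm=\exp\int_0^t\big(Am_\pm-\tfrac12A_x\big)\,dt' .
\end{equation}
For each $\delta>0$, as $k\to\infty$ with $\delta\le\arg k\le\pi-\delta$,
\begin{equation}\label{asym}
m_\pm=\pm\Big(ik+\frac q{2ik}\Big)+O(k^{-2}),\qquad
\gamma_\pm=e^{\pm ictk^{2n+1}}\big(1+O(k^{-1})\big).
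\end{equation}
\end{lemma}

\begin{proof}
We treat $m=m_+$; the other sign is symmetric. Write $m=ik+w$. The Riccati equation $m_x=q-\la-m^2$ is solved by the fixed point of
\[
w(x)=-\int_0^\infty e^{2ikv}(q-w^2)(x+v)\,dv .
\]
For large $k$ in the sector, this map is a contraction on the unit ball of each space $C_b^r(\R)$. Hence $w$ and its $x$-derivatives are $O(k^{-1})$, uniformly in $x$ and $t$. The fixed point gives the Weyl solution because $\operatorname{Re}m<0$.

Iterating $w=(q-w_x-w^2)/(2ik)$ yields a full asymptotic expansion of $m$. It is the unique formal solution of the Riccati equation with leading term $ik$, and by $J_\la(b)=\la$ this solution is $(\frac12b_x+ik)/b$. At $x_0$ we have $A=c\la^nb+O(\la^{-1})$, so
\[
Am-\tfrac12A_x=ick^{2n+1}+O(k^{-1}).
\]
Thus (\ref{asym}) follows from (\ref{evol}).

The constraint on $\om_j$ is a linear equation in $x$ with bounded coefficients. Therefore $\om_j$, its $x$-derivatives and $q_t$ are $O(e^{C_0|x|})$ for some $C_0$, uniformly in $t$. Take $\la=-\kappa^2$ with $\kappa$ so large that $2m<-C_0-1$. Subtracting the Riccati equations at two times gives
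\[
m(x,t')-m(x,t)=-\int_x^\infty e^{\int_x^y(m(\cdot,t)+m(\cdot,t'))}\big(q(y,t')-q(y,t)\big)\,dy .
\]
By dominated convergence, $m_t=-\int_x^\infty e^{2\int_x^ym}q_t\,dy$. The function
\[
P=\big(Am-\tfrac12A_x\big)_x=V_{21}+(V_{22}-V_{11})m-V_{12}m^2
\]
satisfies $P_x+2mP=\B_\la A=q_t$ and $P=O(e^{C_0|x|})$. Integration by parts now gives $m_t=P$, which is the projective form of the time equation in (\ref{lax}).

So $y_+$ is proportional to $(1,m)^T$ for large negative $\la$, and by analytic continuation for all nonreal $\la$. The first row of the time equation determines the factor $\gamma_+$.
\end{proof}

For $\im\la>0$ define
\[
\Gamma(t,\la)=\frac{|y_+|\,|y_-|}{|\det(y_+,y_-)|}
=\frac{\sqrt{(1+|m_+|^2)(1+|m_-|^2)}}{|m_+-m_-|}.
\]
Since $|m_+|^2+|m_-|^2\le|m_+-m_-|^2+2|m_+m_-|$, we have
\[
\Gamma\le1+\Big|\frac1{m_--m_+}\Big|+\Big|\frac{m_+m_-}{m_--m_+}\Big| .
\]
The two quotients are the diagonal entries of the Weyl matrix of $L$. They are Herglotz functions whose measures have atoms only at eigenvalues of $L$ \cite{teschl}. Hence $\Gamma=O(1/\im\la)$ on bounded sets, and
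\begin{equation}\label{small}
\Gamma(t,\al+i\eps)=o(1/\eps)\quad\text{as }\eps\downarrow0
\end{equation}
whenever $\al\in\R$ is not an eigenvalue of $L(t)$.

\begin{lemma}\label{l2}
Let $(q,\om_j)$ and $(\tilde q,\tilde\om_j)$ be solutions of (\ref{G}) on $[0,T]$ with $q(\cdot,0)=\tilde q(\cdot,0)$. Suppose that for every $x_0$, every $t<T$ and every $j$:
\begin{enumerate}
\item[(a)] $|\tilde y_+|/|y_+|$ and its reciprocal are bounded in an upper half-disc centred at $\al_j$;
\item[(b)] both solutions satisfy (\ref{small}) at $\al=\al_j$.
\end{enumerate}
Then the two solutions coincide.
\end{lemma}

\begin{proof}
Fix $t<T$ and put $G=\tilde YY^{-1}$, so that $Gy_\pm=\tilde y_\pm$. The determinants $\det(y_+,y_-)$ and $\det(\tilde y_+,\tilde y_-)$ are independent of time, and therefore equal. By (a), near $\al_j$,
\[
\|G\|\le\frac{|\tilde y_+||y_-|+|\tilde y_-||y_+|}{|\det(y_+,y_-)|}\le C(\Gamma+\tilde\Gamma).
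\]
As $G(\bar\la)=\overline{G(\la)}$, we get $\|G\|\le C/|\im\la|$ on both sides of the real axis. Average the subharmonic function $\|G\|^{1/2}$ over the disc with centre $\la$ and radius $|\la-\al_j|/2$. This gives $\|G(\la)\|\le C/|\la-\al_j|$, so $G$ has at most a simple pole at $\al_j$. By (b) its residue vanishes.

Thus $G$ is entire. The equations for $Y$ and $\tilde Y$ give $\|G\|\le\exp(C|\la|^{n+1})$ for large $|\la|$.

In the sectors of Lemma \ref{l1} we have
\[
G(1,m_\pm)^T=\rho_\pm(1,\tilde m_\pm)^T,\qquad \rho_\pm=\tilde\gamma_\pm/\gamma_\pm=1+O(k^{-1}).
\]
Solving for the entries of $G$ and using (\ref{asym}), we find
\[
G_{12}=O(k^{-2}),\qquad G_{11},\,G_{22}=1+O(k^{-1}),\qquad G_{21}=O(1).
\]
So $G$ is bounded outside an arbitrarily narrow sector around the positive $\la$-axis. By the Phragm\'en--Lindel\"of theorem it is bounded everywhere, hence constant in $\la$.

It follows that $G_{12}=0$ and $G_{11}=G_{22}=1$. Then $\rho_\pm=1$ and $G_{21}=\tilde m_+-m_+$, which tends to zero. Thus $G=I$. Now $\tilde m_+=m_+$ gives $\tilde q=q$ at $x_0$, by (\ref{asym}). Also $\tilde V=V$ at $x_0$, and the residues of $V_{12}$ give $\tilde\om_j=\om_j$ there. The point $x_0$ was arbitrary, and the case $t=T$ follows by continuity.
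\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Fix $j$ and $x_0$, and omit the index $j$. Let $z(t)$ be the right side of (\ref{rad}) at $x_0$, so that $\im z>0$, and put $\beta=\sqrt\mu/2$. The residue of $V$ at $\al$ is traceless, with determinant $J_\al(\om)/4=\beta^2$. Its first row shows that $(1,z)^T$ is an eigenvector with eigenvalue $-i\beta$, and $(1,\bar z)^T$ one with eigenvalue $i\beta$.

Write $y_+=\xi_1(1,z)^T+\xi_2(1,\bar z)^T$. In a small upper half-disc centred at $\al$, the vector $\xi=(\xi_1,\xi_2)^T$ satisfies
\begin{equation}\label{xi}
\xi_t=\left[\frac{i\beta}{\la-\al}\begin{pmatrix}-1&0\\0&1\end{pmatrix}+O(1)\right]\xi ,
\end{equation}
uniformly for $t\in[0,T]$. By Lemma \ref{l1},
\[
\zeta:=\frac{\xi_2}{\xi_1}=-\frac{m_+-z}{m_+-\bar z}.
\]
Since $\im m_+>0$ at every time, $|\zeta|<1$ on the whole interval $[0,T]$.

For $\la=\al+i\eps$, equation (\ref{xi}) therefore gives $\zeta_t=2\beta\zeta/\eps+O(1)$. Integrating backwards from $T$, we obtain
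\[
|\zeta(t)|\le e^{-2\beta(T-t)/\eps}+C\eps .
\]
This proves (\ref{rad}). Since $m_+$ tends to a point of the upper half-plane while $\im m_-<0$, the function $\Gamma(t,\al+i\eps)$ stays bounded. This is condition (b) of Lemma \ref{l2}.

Throughout the half-disc, $|\zeta|<1$ also gives $\partial_t\log\xi_1=-i\beta/(\la-\al)+O(1)$, and shows that $|y_+|$ is comparable with $|\xi_1|$. Hence $|y_+(t,\la)|$ is uniformly comparable with
\[
|y_+(0,\la)|\,\big|e^{-i\beta t/(\la-\al)}\big| .
\]
This expression depends only on $\mu$ and the initial potential. So condition (a) holds, and Lemma \ref{l2} gives uniqueness. \qed

\section{The deformation with Schwartz data and the KdV6 equation}

\subsection{The Marchenko equation}

For a function $R$ with $R(-p)=\overline{R(p)}$ and $|R|\le1$, write
\[
F_R(y)=\frac1{2\pi}\int_\R R(p)e^{ipy}dp,\qquad \ell(R)=-\log(1-|R|^2).
\]
We use three standard facts.

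\smallskip\noindent{\bf (M1)} \cite{mar,dt}
Let $F\in\Sp$, and suppose that for every $x$ the equation
\begin{equation}\label{march}
K(x,y)+F(x+y)+\int_x^\infty K(x,z)F(z+y)\,dz=0,\qquad y\ge x,
\end{equation}
is uniquely solvable in $L^2(x,\infty)$. Then $q=-2\frac d{dx}K(x,x)$ belongs to $\Sp$, and its Jost solution is $f=e^{ikx}+\int_x^\infty K(x,y)e^{iky}dy$. The functions $K$ and $q$ depend continuously on $F$, and smoothly on any parameter on which $F$ depends smoothly. The restriction of $q$ to $[a,\infty)$ determines $F$ on $[2a,\infty)$.

\smallskip\noindent{\bf (M2)} \cite{mar,dt,klaus}
If $(1+|x|)q\in L^1(\R)$, then (\ref{march}) holds with
\begin{equation}\label{F}
F(y)=F_R(y)+\sum_ld_le^{-\kappa_ly}.
\end{equation}
The sum is finite, and the reflection coefficient $R\in L^2$ is continuous on $\R$. If $q$ is Schwartz, then $R$ is Schwartz, $|R(p)|<1$ for $p\ne0$, and $\ell(R)\in L^1$. Conversely, a Schwartz function $R$ with $R(-p)=\overline{R(p)}$ and $\sup|R|<1$, together with finitely many distinct $\kappa_l>0$ and any $d_l>0$, forms the scattering data of a Schwartz potential.

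\smallskip\noindent{\bf (M3)} \cite{zf,lax}
For Schwartz $q$, the integral $I_r$ is a fixed linear combination of $\int p^{2r+2}\ell(R)\,dp$ and $\sum_l\kappa_l^{2r+3}$. In particular,
\begin{equation}\label{trace}
\int q^2dx=\frac4\pi\int_\R p^2\ell(R)\,dp+\frac{16}3\sum_l\kappa_l^3 .
\end{equation}
Each $I_r$ is continuous on $H^r$, and bounds on $I_0,\dots,I_r$ give a bound in $H^r$.

\smallskip
Suppose that $F\in\Sp$ has the form (\ref{F}), with $d_l>0$ and $|R|<1$ almost everywhere. For real nonzero $h\in L^2(x,\infty)$,
\[
\|h\|^2+\iint F(y+z)h(y)h(z)\,dy\,dz\ge\frac1{2\pi}\int(1-|R|)\,|\hat h|^2dp>0 .
\]
The integral operator is compact and self-adjoint, so (M1) applies to every such $F$.

\subsection{The construction of the solution}

Let $F(y,t)$ be given by (\ref{F}) with the time-dependent data of Theorem \ref{t3}(i). The norming constants remain positive because $i\Theta(i\kappa_l,t)$ is real. For $k\ge0$ define a continuous operator on $\Sp$ by
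\[
C_k\Phi(y)=\int_0^\infty\cos(kv)\,\Phi(y+v)\,dv .
\]
Two differentiations show that $(\partial^2+k^2)C_k\Phi=-\Phi'$.

\begin{lemma}\label{l3}
The map $t\mapsto F(\cdot,t)$ is smooth from $[0,\infty)$ to $\Sp$, and
\begin{equation}\label{lin}
F_t=2c(-1)^n\partial_y^{2n+1}F-\sum_{j=1}^Na_j(t)\,C_{k_j}F .
\end{equation}
\end{lemma}

\begin{proof}
Since $C_ke^{-\kappa y}=\kappa(\kappa^2+k^2)^{-1}e^{-\kappa y}$, each exponential term satisfies (\ref{lin}). The factor $e^{2ictp^{2n+1}}$ acts smoothly on Schwartz functions and produces the first term of (\ref{lin}). It remains to study the Fourier multiplier $E_s$ with symbol
\[
e_s(p)=\exp\Big(-\frac{isp}{p^2-k^2}\Big),\qquad s\ge0 .
\]
This symbol is holomorphic and bounded by one in the upper half-plane. By the Paley--Wiener theorem, $E_s$ preserves the property of being supported in $(-\infty,a]$. Hence
\[
\|E_s\Phi\|_{L^2(a,\infty)}\le\|\Phi\|_{L^2(a,\infty)}\qquad\text{for all }a .
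\]
The operator $E_s$ commutes with $\partial$, so it preserves $H^\infty\cap\Sp$ with bounds uniform in $s$. It is strongly continuous in $s$ on each $H^r$. The uniform tail bounds then make $\Phi_s=E_s\Phi$ continuous in $\Sp$.

The identity $(k^2-p^2)\partial_se_s=ip\,e_s$ gives
\[
(\partial^2+k^2)(\Phi_s-\Phi_{s'})=\int_{s'}^s\partial_y\Phi_\sigma\,d\sigma
=-(\partial^2+k^2)\int_{s'}^sC_k\Phi_\sigma\,d\sigma .
\]
The operator $\partial^2+k^2$ is injective on $\Sp$, so $\partial_s\Phi_s=-C_k\Phi_s$.

Now regard $t,s_1,\dots,s_N$ as independent variables in $\R\times[0,\infty)^N$. Then $F$ is continuous in them, and each partial derivative is a fixed continuous operator on $\Sp$ applied to $F$. Thus $F$ is smooth, and the chain rule gives (\ref{lin}).
\end{proof}

Define $K$, $q$ and $f$ by (M1). For fixed $x$ and $t$, introduce the measure $d\nu=\delta_x+K(x,y)\,dy$ on $[x,\infty)$, and set
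\[
Q[\Phi]=\iint\Phi(y+z)\,d\nu(y)\,d\nu(z),\qquad\Phi\in\Sp .
\]
The Marchenko equation reads $\int F(y+z)\,d\nu(y)=-K(x,z)$ for $z\ge x$. Differentiate (\ref{march}) in $t$ and integrate against $d\nu(y)$. The two integrals containing $K_tK$ cancel, which leaves $K_t(x,x)+Q[F_t]=0$. Therefore
\begin{equation}\label{var}
q_t=2\partial_xQ[F_t].
\end{equation}
The Marchenko equation also gives, for $k\ge0$,
\begin{align}
Q[C_kF]&=-\int_0^\infty\cos(kv)\Big(K(x,x+v)+\int_x^\infty K(x,z)K(x,z+v)\,dz\Big)dv\notag\\
&=\tfrac12\big(1-|f(x,k)|^2\big).\label{Q}
\end{align}
The last step follows by expanding $|1+\int_0^\infty K(x,x+v)e^{ikv}dv|^2$.

The KdV terms are obtained by letting $k\to+\infty$, as in Cherednik's generating formula (see \cite{gt}). Integration by parts gives, in $\Sp$,
\[
C_kF\sim-\sum_{r\ge0}(-1)^rF^{(2r+1)}k^{-2r-2}.
\]
By (\ref{Q}), $|f|^2$ has an expansion in powers of $k^{-2}$ that starts with $1$ and may be differentiated in $x$. Moreover,
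\begin{equation}\label{Jf}
J_{k^2}(|f|^2)=(\im\bar ff_x)^2=k^2 .
\end{equation}
The expansion is therefore the series $b$. Comparing coefficients in (\ref{Q}), we get
\[
Q[(-1)^rF^{(2r+1)}]=\tfrac12b_{r+1}.
\]
Substitution of (\ref{lin}) into (\ref{var}) now yields
\[
q_t=\partial_x\Big(2c\,b_{n+1}+\sum_{j=1}^Na_j(t)\,|f(x,t,k_j)|^2\Big).
\]
Each $\om_j=a_j|f(\cdot,t,k_j)|^2$ lies in the kernel of $\B_{\al_j}$ and tends to $a_j(t)$ at $+\infty$. So (\ref{G}) holds, with the required initial and boundary values.

\subsection{The conservation laws}

We must still control $q$ near $-\infty$. The usual trace formulas do not apply directly, since the new reflection coefficient may be discontinuous.

\begin{lemma}\label{l4}
Let $R(-p)=\overline{R(p)}$, $|R|=|R_0|$ almost everywhere, and $F_R\in\Sp$. Let $F$ be given by (\ref{F}), with the $\kappa_l$ of $q_0$ and arbitrary $d_l>0$. Then the corresponding potential $q$ belongs to $H^\infty(\R)$, and $I_r(q)=I_r(q_0)$ for all $r$.
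\end{lemma}

\begin{proof}
Let $\eta_\eps$ be an even, nonnegative, compactly supported mollifier, and put $R_\eps=(1-\eps)R*\eta_\eps$. By (M2), the data $(R_\eps,\kappa_l,d_l)$ belong to a Schwartz potential $q_\eps$. We have $F_{R_\eps}(y)=(1-\eps)\hat\eta(\eps y)F_R(y)$, which tends to $F_R$ in $\Sp$. Hence $q_\eps\to q$ in $\Sp$.

The function $\ell$ is convex on the unit disc, so $\ell(R_\eps)\le\ell(R)*\eta_\eps$. Together with Fatou's lemma this gives
\[
\int p^{2r+2}\ell(R_\eps)\,dp\longrightarrow\int p^{2r+2}\ell(R_0)\,dp .
\]
By (M3), $I_r(q_\eps)\to I_r(q_0)$, and $q_\eps$ is bounded in every $H^r$. Thus $q\in H^\infty$, and $q_\eps\to q$ weakly in $L^2$. It now suffices to prove
\begin{equation}\label{lower}
\|q\|_{L^2}^2\ge I_0(q_0).
\end{equation}
Indeed, (\ref{lower}) makes the convergence strong in $L^2$, and interpolation makes it strong in every $H^r$.

Choose a smooth $\chi$ with $0\le\chi\le1$ that vanishes on $(-\infty,-1]$ and equals one on $[0,\infty)$. For $X>0$, the potential $q^X=\chi(x+X)q$ is Schwartz. Let $R^X$ be its reflection coefficient and $\sigma^X=\sum_ld_l^X\delta_{\kappa_l^X}$ its bound state measure. By (M1),
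\begin{equation}\label{loc}
F(y)=F_{R^X}(y)+\int e^{-\kappa y}\,d\sigma^X(\kappa),\qquad y\ge-2X .
\end{equation}
By (\ref{trace}) and $|R^X|\le1$, the functions $R^X$ are bounded in $L^2((1+p^2)dp)$, and hence in $L^1$. The positive measures $\sigma^X$ are supported in $[0,\|q\|_\infty^{1/2}]$, and (\ref{loc}) at $y=0$ bounds their masses. Along a sequence $X\to\infty$ we therefore have weak limits $R^X\to R'$ and $\sigma^X\to\sigma'$.

Put $\sigma=\sum_ld_l\delta_{\kappa_l}$. Passing to the limit in (\ref{loc}) gives
\[
F_{R'}(y)-F_R(y)=\int e^{-\kappa y}\,d(\sigma-\sigma')(\kappa),\qquad y\in\R .
\]
The right side is entire of exponential type and is bounded on the imaginary axis. The left side tends to zero at both ends of the real axis. By the Phragm\'en--Lindel\"of theorem, applied in each quadrant, both sides vanish. Hence $R'=R$ and $\sigma'=\sigma$.

In particular, each $\kappa_l$ is a limit of points in the supports of the $\sigma^X$. The functional $\int p^2\ell(R)\,dp$ is convex and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower semicontinuous. Formula (\ref{trace}) now gives
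\[
I_0(q_0)\le\liminf\|q^X\|_{L^2}^2=\|q\|_{L^2}^2 ,
\]
which is (\ref{lower}).
\end{proof}

Lemma \ref{l4} applies at every time. By (M3), $q(t)$ is bounded in each $H^r$ uniformly in $t\ge0$, so the functions of Section 4.2 form a solution in our sense. The map $t\mapsto q(t)$ is weakly continuous in $L^2$ and has constant norm. It is therefore continuous in $L^2$, and by interpolation in every $H^r$. This proves existence, (i) and (ii) in Theorem \ref{t3}.

\subsection{Uniqueness and the loss of decay}

Take any solution in the class of Theorem \ref{t3}. As $x\to+\infty$, a basis of the kernel of $\B_{\al_j}$ behaves like $1,e^{2ik_jx},e^{-2ik_jx}$ if $k_j>0$, and like $1,x,x^2$ if $k_j=0$. The boundary condition therefore forces $\om_j=a_j|f(\cdot,t,k_j)|^2$. Consequently $2kA\to\Theta_t(k,t)$ as $x\to+\infty$.

Let $\la=k^2$ be nonreal, with $\im k>0$. By compatibility, $f_t-Af_x+\frac12A_xf$ solves $L\psi=\la\psi$. Its behaviour at $+\infty$ identifies it as $-\frac i2\Theta_tf$. So $e^{i\Theta/2}f$ solves both equations in (\ref{lax}), and
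\[
y_+(t,\la)=\frac{e^{i\Theta(k,t)/2}}{f(x_0,0,k)}\,\big(f(x_0,t,k),f_x(x_0,t,k)\big)^T .
\]
The scalar factor is the same for any two solutions with the given data. The vector $(f,f_x)$ is continuous and nonzero up to the real $k$-axis. This gives condition (a) of Lemma \ref{l2}. No nonzero solution of $L\psi=\al_j\psi$ is square integrable at $+\infty$, so (b) holds as well. Uniqueness follows.

To prove (iii), suppose that $(1+|x|)q(\cdot,t)\in L^1$. By (M1) and (M2), $F(\cdot,t)$ has a second representation (\ref{F}), with a continuous reflection coefficient $R^\sharp$. The difference of the two Fourier integrals lies in $L^2(\R)$ and is a finite sum of real exponentials, so it is zero. Thus $R^\sharp=R_0e^{i\Theta}$ almost everywhere. If $R_0(k_j)\ne0$ and $s_j(t)>0$, the right side has no limit at $k_j$, by (\ref{theta}). This contradiction completes the proof of Theorem \ref{t3}. \qed

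\section{The solvability of the Rosochatius deformation}

\subsection{Schwartz and periodic data}

We prove Theorem \ref{t2}. For Schwartz $q_0$, the interior of the spectrum is $(0,\infty)$.

Suppose that some $\al_j\le0$. Then $m_+=f_x/f$, and the vector $(f,f_x)$ is real and nonzero at $k=i\sqrt{-\al_j}$. Any finite limit of $m_+$ at $\al_j$ is therefore real, which contradicts (\ref{rad}) at $t=0$.

Suppose instead that all $\al_j>0$. Apply Theorem \ref{t3} with $a_j=\sqrt{\mu_j}/k_j$. By (\ref{Jf}), $\om_j$ is positive and $J_{\al_j}(\om_j)=\mu_j$. Hence $\varphi_j=\sqrt{\om_j}$ solves (\ref{R}).

Now let $q_0$ be periodic. Let $M(x,\la)$ be the monodromy matrix over one period starting at $x$, and put $\Delta=\operatorname{tr}M$. A real number $\al$ is interior to the spectrum exactly when $|\Delta(\al)|<2$ or $M(x,\al)=\pm I$. The second case is a closed gap, where $\Delta'(\al)=0$ and $\Delta(\al)\Delta''(\al)<0$; see \cite{kp}.

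The vector $(1,m_+)^T$ is an eigenvector of $M$. If a solution exists, (\ref{rad}) shows that the real matrix $M(x,\al_j)$ has an eigenvector $(1,z)^T$ with $\im z>0$. As $\det M=1$, one of the two cases above must occur. This proves necessity.

For sufficiency we use sources built from products of Bloch functions, as in \cite{gt}. Put $w=M_{12}(x,\la)$. Then $w=\delta\Delta(\la)/\delta q$. The differential equation in $x$ for $M$ gives
\[
M-\tfrac12\Delta I=\begin{pmatrix}-\frac12w_x&w\\(q-\la)w-\frac12w_{xx}&\frac12w_x\end{pmatrix},
\qquad \B_\la w=0 .
\]
Taking determinants, we get $J_\la(w)=1-\Delta^2/4$.

Set $h_j=\Delta(\al_j)$ if $|\Delta(\al_j)|<2$ for $q_0$, and $h_j=\Delta'(\al_j)$ if $\al_j$ is a closed gap of $q_0$. Let $w_j=\delta h_j/\delta q$. On the isospectral set of $q_0$, the function $w_j$ is periodic and satisfies
\[
\B_{\al_j}w_j=0,\qquad J_{\al_j}(w_j)=D_j>0 .
\]
Here $D_j=1-\Delta(\al_j)^2/4$ in the first case. In the second case $w$ vanishes identically at $\la=\al_j$, and expansion in $\la-\al_j$ gives $D_j=-\Delta(\al_j)\Delta''(\al_j)/4$. In both cases $D_j$ is constant on the isospectral set. The function $w_j$ has no zeros, because $J_{\al_j}(w_j)\le0$ at a zero.

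Choose $\theta_j=\pm\sqrt{\mu_j/D_j}$ so that $\theta_jw_j>0$ for $q_0$. Let $\mathcal H_n$ be the KdV Hamiltonian with gradient $2b_{n+1}$, and consider
\begin{equation}\label{ham}
q_t=\partial_x\frac{\delta\mathcal H}{\delta q},\qquad \mathcal H=c\,\mathcal H_n+\sum_{j=1}^N\theta_jh_j .
\end{equation}
On each level set of the mean of $q$ there are global real analytic canonical coordinates $(Z_l)_{l\ge1}$, the Birkhoff coordinates \cite{kp}. They identify each periodic Sobolev space with a weighted $\ell^2$ space, and the isospectral sets with the tori $|Z_l|=\text{const}$.

The functional $\mathcal H$ is real analytic and is constant on these tori. Its flow is therefore $Z_l(t)=e^{i\Omega_lt}Z_l(0)$, with real constants $\Omega_l$. So (\ref{ham}) has a global smooth isospectral solution, almost periodic in every Sobolev norm. Along it, $\theta_jw_j$ stays positive and $J_{\al_j}(\theta_jw_j)=\mu_j$. Thus $\varphi_j=\sqrt{\theta_jw_j}$ solves (\ref{R}). By Theorem \ref{t1} there is no other solution, periodic or not. \qed

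\subsection{Generic Sobolev data}

We prove Theorem \ref{t4}. Put $\al=\al_1$. Exhaust the upper half-plane by compact sets $\mathcal D_l$, and define
\[
\mathcal E_l=\{q\in H^\infty:\ m_+(0,\al+i\eps;q)\in\mathcal D_l\ \text{ for all }0<\eps\le1\}.
\]
By (\ref{rad}), every datum that admits a solution belongs to some $\mathcal E_l$. These sets are closed, because $m_+$ at a nonreal point depends continuously on $q\in L^\infty$. We show that they have empty interior.

Compactly supported potentials are dense in $H^\infty$. If $\al\le0$, Section 5.1 shows that none of them lies in $\mathcal E_l$. So let $\al=k^2$ with $k>0$, and let $q_0$ have compact support in $(-\infty,X)$, $X>0$. We add a small resonant tail of Wigner--von Neumann type.

Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac13,\frac23]$. For large $\Lambda$, put $g(x)=\Lambda^{-3/4}\chi((x-X)/\Lambda)$ and solve
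\[
\vartheta'=k-\frac gk\sin2\vartheta\,\sin^2\vartheta,\qquad\vartheta(X)=0 .
\]
Set $v_\Lambda=g\sin2\vartheta$. Each derivative of $\vartheta$ of positive order is bounded uniformly in $\Lambda$. Hence $\|v_\Lambda\|_{H^r}=O(\Lambda^{-1/4})$ for every $r$.

By construction, $\vartheta$ is the Pr\"ufer angle of a solution of $-\psi''+v_\Lambda\psi=k^2\psi$, written as $\psi=\varrho\sin\vartheta$, $\psi'=k\varrho\cos\vartheta$. Since $\vartheta'=k+O(\Lambda^{-3/4})$, its amplitude satisfies
\[
\log\frac{\varrho(X+\Lambda)}{\varrho(X)}=\frac1{2k}\int g\sin^22\vartheta\,dx\ge C^{-1}\Lambda^{1/4}.
\]
So the transfer matrix $S_\Lambda\in SL_2(\R)$ of $q_0+v_\Lambda$ at energy $\al$, from $0$ to $X+\Lambda$, has norm tending to infinity.

The value $m_+(0,\al+i0;q_0+v_\Lambda)$ is the image of $ik$ under the fractional linear action of $S_\Lambda^{-1}$. The action of $SL_2(\R)$ on the upper half-plane is proper, so this value eventually leaves $\mathcal D_l$. Thus $q_0+v_\Lambda\notin\mathcal E_l$ for large $\Lambda$, while $q_0+v_\Lambda\to q_0$ in $H^\infty$. Every $\mathcal E_l$ is nowhere dense, and the theorem follows. \qed

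\section{Conclusion}

For the KdV hierarchy with positive Rosochatius constants, the integrability conjecture of \cite{yz} has a precise analytic answer. The initial potential determines the sources and the whole solution. Schwartz and periodic data evolve globally, with linear motion of the spectral data, exactly when the source parameters are interior to the spectrum. Generic Sobolev data admit no smooth solution with bounded spatial derivatives. For the KdV6 equation, a boundary value of the source with nonnegative time integral selects a unique global solution, which conserves every $I_r$ although it usually loses its decay on the left.

We have not proved the conjecture for an arbitrary bi-Hamiltonian system, and Theorems \ref{t1}, \ref{t2} and \ref{t4} do not cover $\mu_j\le0$. The local argument of Section 3.2 uses only a real $2\times2$ Lax pair, an elliptic residue and the Herglotz property of the Weyl function. It would be natural to try it next on the Camassa--Holm and Jaulent--Miodek deformations of \cite{yz}.

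\end{document}
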